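\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Up}{\mathsf U}
\newcommand{\Dn}{\mathsf D}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{A rule of signs for the Pick zeros of a convex polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Pick differential of a convex projective $n$-gon has $n-3$ zeros. Wang recently proved the fence conjecture of Dumas and Wolf: for $n\ge5$, a diagonal that cuts off one vertex cuts off no zero. We prove that a line that cuts off $j$ vertices cuts off at most $2j-2$ zeros. The bound is sharp for every $j$, and the rest of the convex domain is arbitrary. Zeros on the line can be included in the count, with one symmetric exception. For polygons we prove a finer statement, a sharp analogue of Descartes' rule of signs. We also improve Wang's disk bounds at multiple zeros, with optimal constants for every multiplicity.
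\end{abstract}
\maketitle

\section{Introduction}

A \emph{domain} is a bounded open convex subset $\Om$ of an affine chart of $\mathbb{RP}^2$. The complete hyperbolic affine sphere over $\Om$ gives it a conformal structure and a holomorphic cubic differential, the Pick differential. Its zeros are the \emph{Pick zeros} of $\Om$. We always count them with multiplicity.

\subsection*{Previous results}
Dumas and Wolf \cite{DW} proved that a convex $n$-gon has exactly $n-3$ Pick zeros. They constructed barriers keeping the zeros away from the vertices, and posed the fence conjecture \cite[Conjecture 9.2]{DW}. Wang proved it \cite[Theorem 1.1]{W}:
\begin{quote}
\emph{If $n\ge5$, no Pick zero lies in a closed triangle spanned by three consecutive vertices.}
\end{quote}
He deduced this from a disk bound \cite[Theorem 1.2]{W}: in coordinates normalized at a Pick zero, the boundary of any domain other than a square lies strictly between the circles of radii $2^{-1/4}$ and $2^{1/4}$.

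To my knowledge these are the strongest results on the position of Pick zeros. They do not bound the number of zeros cut off by any other diagonal, and they do not improve at multiple zeros.

\subsection*{New results}
A line $L$ meeting $\Om$ divides it into two open \emph{caps}. A \emph{closed cap} is the union of a cap with the chord $L\cap\Om$. We call $L$ a \emph{mirror} of $\Om$ if a nontrivial projective involution preserves $\Om$ and fixes $L$ pointwise. Such an involution exchanges the caps.

\begin{main}\label{A}
Suppose a line $L$ cuts from a domain $\Om$ a cap that is a polygon with exactly $j$ vertices off $L$. Then the closed cap contains at most $2j-2$ Pick zeros, with one exception: $\Om$ is a $(2j+2)$-gon, $L$ is a diagonal and a mirror, and all $2j-1$ zeros lie on $L$.

For all $j\ge2$ and $n\ge2j+1$, some $n$-gon has a diagonal for which the open cap has $j$ vertices off $L$ and contains exactly $2j-2$ zeros.
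\end{main}

Wang's fence theorem is the case where $j=1$ and $\Om$ is a polygon, and our proof does not use it. For $j\ge2$ the theorem has consequences such as the following.
\begin{itemize}
\item However large $n$ is, a closed quadrilateral spanned by four consecutive vertices of an $n$-gon, $n\ge7$, contains at most two zeros.
\item Each main diagonal of a polygon with an even number of vertices either contains all the zeros or has zeros strictly on both sides.
\item If $n\ge2j+3$, a zero of multiplicity at least $2j-1$ is interior to the smaller fence bounded by the diagonals that cut off $j$ vertices.
\end{itemize}

For a polygon, the positions of the edges give more information. Let $P$ be a convex $n$-gon and $L$ a line meeting it. Label the vertices above $L$ by $\Up$ and those below $L$ by $\Dn$. Label vertices on $L$ in either way. Discard the two edges whose ends have different labels, and give every other edge the label of its ends. Extend these $n-2$ edges until they meet $L$. Read their labels in the order of the intersection points along the closed projective segment $L\setminus P$, breaking ties in any way. We call the result a \emph{word} of $(P,L)$. It has $n-3$ pairs of adjacent letters, as many as there are Pick zeros.

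\begin{main}[Rule of signs]\label{B}
Suppose $L$ is not a mirror of $P$, and take any word of $(P,L)$. The number of Pick zeros strictly below $L$ is at least the number of adjacent pairs $\Dn\Dn$. The number strictly above $L$ is at least the number of adjacent pairs $\Up\Up$. For every nonempty word, each of these two bounds is attained by some pair $(P,L)$.
\end{main}

A domain is \emph{normalized} if its potential $v$, defined in Section~\ref{sec:back}, satisfies $v(0)=-1$, $Dv(0)=0$ and $D^2v(0)=I$. Any point of any domain can be put in this position by a projective map \cite[Section 2.2]{W}.

\begin{main}\label{C}
Let $\Om$ be normalized, and suppose its Pick differential vanishes to order at least $k\ge1$ at $0$. Put
\[
 a_k=\sqrt{\cos\frac{\pi}{k+3}} .
\]
Then either $\Om$ is a regular $(k+3)$-gon centered at $0$, with inradius $a_k$ and circumradius $1/a_k$, or
\[
 \{|z|\le a_k\}\subset\Om\quad\text{and}\quad\overline\Om\subset\{|z|<1/a_k\}.
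\]
The first case occurs, so both constants are optimal.
\end{main}

For $k=1$ this is Wang's disk bound. For $k\ge2$ it is strictly stronger.

\subsection*{Method}
Theorem~\ref{C} follows from Wang's comparison argument, with a regular polygon in place of his square. That argument sees one zero at a time. Theorems~\ref{A} and~\ref{B} count zeros at different points and need a different method.

By the argument principle, it suffices to control the sign changes of the imaginary part of the Pick differential along the chord. These are the inflections of the image of the chord in the polar domain (Section~\ref{sec:wind}). We join that curve to the boundary through the midpoints of vertical chords of the level sets of the polar potential. The midpoint function satisfies an elliptic equation (Section~\ref{sec:mid}). A flux inequality for this equation forces each convex or concave piece of the curve to correspond to its own corner of the polar polygon (Section~\ref{sec:vd}). The construction draws on Steiner symmetrization and Alexandrov reflection, and the flux computation is of the kind used to prove Kato's inequality.

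\section{Background}\label{sec:back}

We use the following published facts.

\smallskip\noindent\textbf{(F1) The potential} \cite{CY}, \cite[Sections 4, 5, 7]{L}.
A domain $\Om$ has a unique convex \emph{potential} $v\in C^\infty(\Om)\cap C(\overline\Om)$ with
\[
 \det D^2v=v^{-4},\qquad v<0\ \text{ in }\Om,\qquad v=0\ \text{ on }\partial\Om .
\]
It is real analytic by elliptic regularity \cite[Section 5.8]{M}. The affine sphere $\{-(z,1)/v(z)\}$ is equivariant under linear maps of $\R^3$ of determinant $\pm1$. In particular, potentials are preserved by area-preserving affine maps, and $v_{\lambda\Om}(\lambda z)=\lambda^{2/3}v_\Om(z)$.

The Blaschke metric is $g=-D^2v/v$. The Blaschke connection $\nabla$ has Christoffel symbols $-(v_i\delta^k_j+v_j\delta^k_i)/v$. The cubic form is therefore
\begin{equation}\label{cubic}
 C=-\tfrac12\nabla g=\frac{D^3(v^2)}{4v^2}.
\end{equation}
It is the real part of the Pick differential $q$, which is holomorphic for the complex structure $J$ given by $g$ and the standard orientation. We write $q(X)$ for $q(X,X,X)$.

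\smallskip\noindent\textbf{(F2) Duality} \cite[Section 5 and Theorem 3]{L}.
Suppose $0\in\Om$. Let $u$ be the potential of the polar domain $\Om^\circ=\{w: w\cdot z<1\text{ for all }z\in\overline\Om\}$, and put $\ell=z\cdot Dv-v>0$. Then $\Phi=Dv/\ell$ is a diffeomorphism $\Om\to\Om^\circ$, and $u\circ\Phi=-1/\ell$. Its inverse is given by the same formula in terms of $u$. It preserves $g$ and changes the sign of $C$.

\smallskip\noindent\textbf{(F3) Continuity} \cite[Section 3]{BH}, \cite[Section 4]{DW}.
If domains $\Om_\nu$ converge to $\Om$ in the Hausdorff sense, their potentials converge in $C^\infty_{\rm loc}(\Om)$. Hence so do $g$, $J$ and $q$. By equivariance, this also applies to convergent sequences of properly convex sets that are not bounded in the chart being used.

\smallskip\noindent\textbf{(F4) Polygons} \cite{DW}.
A convex $n$-gon has $n-3$ Pick zeros. For the regular $n$-gon they are all at the center.

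\smallskip
The multiplicity of a Pick zero is the local degree of the function $q(X)$, for any nonvanishing vector field $X$. So by (F3), an isolated zero of multiplicity $k$ persists as $k$ nearby zeros when the domain is perturbed.

Finally, let $\Delta=\{l_1,l_2,l_3>0\}$ be a triangle, where the $l_i$ are affine and the edges $l_i=0$ are in counterclockwise order. Its affine sphere is the \c Ti\c teica surface, with potential $-c(l_1l_2l_3)^{1/3}$ for some $c>0$. Put $\beta_i=dl_i/l_i-\frac13\sum_k dl_k/l_k$. Differentiation gives $g=\frac13\sum\beta_i^2$ and $C=\frac13\sum\beta_i^3$. Equivalently, with $\omega=e^{2\pi i/3}$,
\begin{equation}\label{tri}
 g=\tfrac29|\theta|^2,\qquad q=\tfrac2{27}\theta^3,\qquad
 \theta=\frac{dl_1}{l_1}+\omega\frac{dl_2}{l_2}+\omega^2\frac{dl_3}{l_3}.
\end{equation}

\section{The Pick differential along a chord}\label{sec:wind}

Through Section~\ref{sec:sharp} we use coordinates $(\xi,\eta)$ in which $0\in\Om$ and $L=\{\eta=0\}$. Put
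\[
 \phi=q(\partial_\xi):\Om\to\mathbb C .
\]

\begin{lemma}\label{wind}
Let $\Om=P$ be a polygon with no vertex on $L$ and $j$ vertices above $L$. Let $\gamma$ be a simple path in $P$ from the left end of the chord to the right end, which avoids the Pick zeros and agrees with the chord near both ends. Then a continuous argument of $\phi$ along $\gamma$ can be chosen with limit $0$ at the left end and limit $(2\mu-1)\pi$ at the right end, for some $\mu\in\mathbb Z$. The number of Pick zeros above $\gamma$ is $j+\mu-2$.
\end{lemma}

\begin{proof}
We compare $P$ with inscribed triangles, as in \cite[Section 7]{DW}. Let $\Delta$ be spanned by a vertex and its two neighbors. Let $l_1=0$ and $l_2=0$ be the edges entering and leaving that vertex, counterclockwise. Let $E\subset\partial P$ be an arc through the vertex, from an interior point of the first edge to an interior point of the second.

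We claim that $q_P(X)/q_\Delta(X)\to1$, uniformly in $X\neq0$, as the base point $z$ approaches $E$. Use $l_1,l_2,l_3$ as homogeneous coordinates. Every vertex of $P$ that is not a vertex of $\Delta$ has $l_1,l_2>0$. So for some $A>0$ and both $i=1,2$,
\[
 \Delta\subset P\subset\{l_1>0,\ l_2>0,\ l_3+Al_i>0\}.
\]
Divide each coordinate by its value at $z$. This projective map preserves $\Delta$, sends $z$ to $[1:1:1]$, and replaces $A$ by $Al_i(z)/l_3(z)$. The smaller of these two numbers tends to $0$. Thus the images of $P$ converge to $\Delta$, and (F3) proves the claim.

Let $\rho=\xi\partial_\xi+\eta\partial_\eta$. Since $dl_i(\rho)=l_i-l_i(0)$,
\[
 -\theta(\rho)=\frac{l_1(0)}{l_1}+\omega\frac{l_2(0)}{l_2}+\omega^2\frac{l_3(0)}{l_3},
 \qquad l_1(0),\,l_2(0)>0 .
\]
Evaluate this on $\lambda E$ as $\lambda\uparrow1$. The last term stays bounded. The sum of the first two has modulus tending uniformly to infinity, and argument in $(0,2\pi/3)$. That argument tends to $0$ at the initial point and to $2\pi/3$ at the final point. By \eqref{tri} and the claim, $q_P(\rho)$ has no zero on $\lambda E$, its direction tends to $-1$ at both ends, and its argument increases by $2\pi+o(1)$.

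In particular $\phi/|\phi|$ tends to $1$ at the left end of the chord and to $-1$ at the right end. Along the upper part of $\lambda\partial P$, traversed counterclockwise, $\arg q(\rho)$ increases by $2\pi j+o(1)$. The $g$-angle from $\partial_\xi$ to $\rho$ goes from $0$ to $\pi$ and stays in $[0,\pi]$. Hence $\arg\phi$ increases there by $2\pi j-3\pi+o(1)$. Adding the change along $\gamma$ and dividing by $2\pi$ gives $j+\mu-2$.
\end{proof}

For a general $\Om$, let $u(x,y)$ be the potential of
\[
 Q=\Om^\circ=\{a<x<b,\ B(x)<y<T(x)\}.
\]
Here $T$ is concave and $B$ is convex. Let $m(x)$ be the point where $u(x,\cdot)$ is least. By (F2), the coordinate $\eta$ of $\Phi^{-1}(x,y)$ has the sign of $u_y(x,y)$. So $\Phi$ maps the chord onto the graph of $m$, and the upper cap onto the part of $Q$ above that graph.

\begin{lemma}\label{infl}
On the chord, $\Phi(\xi,0)=(x(\xi),m(x(\xi)))$ with $x'>0$. Moreover $\im\phi(\xi,0)$ is the product of $m''(x(\xi))$ and a positive analytic function.
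\end{lemma}

\begin{proof}
On the chord $\ell=\xi v_\xi-v$ and $x=v_\xi/\ell$, so $x'=-vv_{\xi\xi}/\ell^2>0$. Put
\[
 \mathbf n=(v_\xi,v_\eta,\ell),\qquad \kappa=v_{\xi\eta}/v_{\xi\xi},\qquad Y=\partial_\eta-\kappa\partial_\xi .
\]
The vector $Y$ is a positive multiple of $J\partial_\xi$. Differentiating in $\xi$ gives $\mathbf n'=v_{\xi\xi}(1,\kappa,\xi)$ and $v_{\xi\xi}\kappa'=D^3v(\partial_\xi,\partial_\xi,Y)$. By \eqref{cubic},
\[
 \det(\mathbf n,\mathbf n',\mathbf n'')=-v_{\xi\xi}^2\,(Yv+v\kappa')
 =-2v^2v_{\xi\xi}\,C(\partial_\xi,\partial_\xi,Y).
\]
This is a positive multiple of $\im\phi$, because $C(\partial_\xi,\partial_\xi,J\partial_\xi)=\re(i\phi)=-\im\phi$. On the other hand $\mathbf n=\ell\,(x,m(x),1)$, so the determinant equals $\ell^3(x')^3m''(x)$.
\end{proof}

\section{The midpoint function}\label{sec:mid}

Let $Q^\sharp=\{(x,s):a<x<b,\ 2|s|<T(x)-B(x)\}$ be the Steiner symmetral of $Q$. We call $\{s=0\}$ its \emph{axis}. Define $M(x,s)$ on $Q^\sharp$ by
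\begin{equation}\label{defM}
 \int_{-1}^1u_y(x,M+\tau s)\,d\tau=0 .
\end{equation}
For $s=0$ this says $M=m(x)$. For $s\ne0$ it says $u(x,M+s)=u(x,M-s)$, which has a solution by the boundary condition and the intermediate value theorem. The left side of \eqref{defM} has positive derivative in $M$. Hence $M$ is unique, analytic and even in $s$. Also $|M_s|<1$, since $M_s=-\int\tau u_{yy}\,d\tau\big/\int u_{yy}\,d\tau$. Define
\[
 h=u(x,M\pm s),\qquad p=M_x,\qquad f=-M_s/s .
\]
These functions are analytic on $Q^\sharp$ and even in $s$. By (F3) and the implicit function theorem, they depend continuously on $Q$ in $C^\infty_{\rm loc}$.

\begin{lemma}\label{pde}
The Hessian $D^2h$ is positive definite. There is an analytic function $\Lambda$, equal to $2h_{xx}$ on the axis, such that
\begin{equation}\label{eqM}
 h_{ss}M_{xx}-2h_{xs}M_{xs}+h_{xx}M_{ss}+\Lambda M_s/s=0 .
\end{equation}
On the axis $h_{ss}m''=3h_{xx}f$, so $f$ has the sign of $m''$. Throughout $Q^\sharp$,
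\begin{equation}\label{jac}
 h_{ss}(p_xf_s-p_sf_x)
 =s\,(h_{ss}f_x^2-2h_{xs}f_xf_s+h_{xx}f_s^2)+(h_{xx}+\Lambda)ff_s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi_\pm(x,s)=(x,M\pm s)$, so that $h=u\circ\Psi_\pm$. The chain rule gives
\[
 h_s=(M_s\pm1)u_y,\qquad D^2h=D\Psi_\pm^{\mathsf T}\,D^2u\,D\Psi_\pm+u_yD^2M,
\]
with the derivatives of $u$ evaluated at $\Psi_\pm$. Put $E=M_sD^2h-h_sD^2M$. Eliminating $u_y$ gives
\[
 D^2h\pm E=(1\pm M_s)\,D\Psi_\pm^{\mathsf T}\,D^2u\,D\Psi_\pm .
\]
Both matrices are positive definite, and hence so is $D^2h$. In particular $h_s/s$ is positive and analytic. Taking determinants,
\begin{equation}\label{dets}
 \det(D^2h\pm E)=(1\pm M_s)^4h^{-4}.
\end{equation}
Half the difference of these two equations is
\[
 2M_s\det D^2h-h_s(h_{ss}M_{xx}-2h_{xs}M_{xs}+h_{xx}M_{ss})=4M_s(1+M_s^2)h^{-4}.
\]
This is \eqref{eqM} with $\Lambda=(s/h_s)\bigl(4(1+M_s^2)h^{-4}-2\det D^2h\bigr)$. On the axis $E=0$ and $h_{xs}=0$, so \eqref{dets} gives $h_{xx}h_{ss}=h^{-4}$, and thus $\Lambda=2h_{xx}$.

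Since $p_s=-sf_x$ and $M_{ss}=-f-sf_s$, equation \eqref{eqM} can be written as
\[
 h_{ss}p_x=-2sh_{xs}f_x+sh_{xx}f_s+(h_{xx}+\Lambda)f .
\]
The last two assertions follow.
\end{proof}

To count zeros lying on $L$, we must count the zeros of $m''$ with multiplicity. We do this by moving slightly off the axis. An \emph{$N$-bridge} over an interval $[\alpha,\beta]\subset(a,b)$ is a polygonal path
\[
 (\alpha,0)\to(\alpha,s_0)\to(\beta,s_0)\to(\beta,0),\qquad s_0>0,
\]
in $Q^\sharp$ with two properties:
\begin{enumerate}
\item the restriction of $f$ to the path has exactly $N$ zeros, all simple and interior to the horizontal side;
\item on each of the $N+1$ arcs into which these zeros cut the path, the total increment of $p$ is nonzero and has the sign of $f$.
\end{enumerate}
Both properties persist under small changes of $\alpha$, $\beta$ and $Q$.

\begin{lemma}\label{bridge}
Suppose $L$ is not a mirror of $\Om$. Then $m''\not\equiv0$. If $m''(\alpha)m''(\beta)\ne0$ and $m''$ has $N$ zeros in $[\alpha,\beta]$, counted with multiplicity, then there is an $N$-bridge over $[\alpha,\beta]$.
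\end{lemma}

\begin{proof}
If $M$ were an affine function $l(x)$, then $(x,y)\mapsto(x,2l(x)-y)$ would preserve $Q$ and every vertical line. The dual involution would preserve $\Om$ and fix $L$ pointwise. So $M$ is not of this form.

Fix a point of the axis, and measure $x$ from it. Let $l(x)$ be the tangent line of $m$ there. The lowest homogeneous Taylor term $H$ of $M-l$ is even in $s$ and has degree $d\ge2$. The lowest-order part of \eqref{eqM} is
\[
 h_{ss}H_{xx}+h_{xx}(H_{ss}+2H_s/s)=0,
\]
with the coefficients frozen at the point. After rescaling $s$, this says that $sH$ is harmonic. Since $sH$ is odd in $s$,
\[
 H=c\,\im(x+is)^{d+1}/s,\qquad c\ne0 .
\]
Thus $H(x,0)=c(d+1)x^d$, and $m''$ vanishes to order exactly $k=d-2$ at the point. In particular $m''\not\equiv0$.

The even polynomial $H(1,s)$ has degree $2\lfloor d/2\rfloor$. Its roots are real and simple: they are the finite nonzero numbers $\tan(\pi e/(d+1))$, $e\in\mathbb Z$. By Rolle's theorem, $H_s(1,s)/s$ has $2\lfloor d/2\rfloor-2$ simple nonzero real roots. So $H_s/s$ is a constant times a product of $k$ distinct real factors $x-\tau_is$; one of them is $x$ when $d$ is odd.

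Apply the implicit function theorem to the analytic function $f(s\tau,s)/s^k$ at the points $(\tau_i,0)$. It gives $k$ analytic graphs $x=s\tau_i(s)$ on which $f=0$, and on which $f_x\ne0$ for small $s>0$. There are no other nearby zeros with $s>0$, since $\partial_x^kf\ne0$.

Doing this at every zero of $m''$ in $[\alpha,\beta]$ proves (1) for all small $s_0$. If $N=0$, then (2) is immediate, because $p=m'$ on the axis. Suppose $N>0$. Along each of the zero curves,
\[
 \frac{dp}{ds}=-\frac{p_xf_s-p_sf_x}{f_x},
\]
and by \eqref{jac} this has the sign of $-f_x$ for $s>0$.

Consider one of the $N+1$ arcs, and let $\eps$ be the sign of $f$ on it. Its left end is either the fixed point $(\alpha,0)$ or a zero with $\eps f_x>0$. Its right end is either $(\beta,0)$ or a zero with $\eps f_x<0$. At least one end is a zero. So $\eps$ times the increment of $p$ is strictly increasing in $s_0$. Its limit as $s_0\to0$ is $\int\eps m''\,dx$ over a possibly degenerate interval on which $\eps f\ge0$. This limit is nonnegative, which proves (2).
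\end{proof}

\section{Sign changes and corners}\label{sec:vd}

In this section $\Om=P$ is a polygon. A vertex $(x,y)$ of $Q$ corresponds to the edge of $P$ on the line $x\xi+y\eta=1$. This line meets $L$ at $\xi=1/x$. An edge of $Q$ corresponds to a vertex of $P$, whose position vector is an outward normal to that edge.

Call $P$ \emph{generic} if the vertices of $Q$ have distinct abscissae. Then no vertex of $P$ lies on $L$, and the word of $(P,L)$ is unique up to reversal. It is obtained by going through $(a,b)$ from left to right, writing $\Up$ at each corner of $T$ and $\Dn$ at each corner of $B$.

Assume that $P$ is generic. Surround these corners by small pairwise disjoint open intervals of the $x$-axis. Let $O_+$ be the union of the intervals around corners of $B$, and $O_-$ the union of those around corners of $T$.

For $\min u<t<0$, write
\[
 \{u\le t\}=\{a_t\le x\le b_t,\ B_t(x)\le y\le T_t(x)\}.
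\]
The set $\{h\le t\}$ is its Steiner symmetral. Let $\Gamma_t=\{h=t,\ s\ge0\}$, a compact analytic arc, oriented from left to right. On $\Gamma_t$ we have $M=(T_t+B_t)/2$. Define an analytic function on $Q^\sharp$ by
\[
 \tilde p=M_x-M_s\frac{h_x}{h_s}=p+f\,h_x\frac{s}{h_s}.
\]
It equals $p$ wherever $f=0$. On $\Gamma_t$, away from the endpoints, it equals $(T_t'+B_t')/2$.

\begin{lemma}\label{conc}
As $t\uparrow0$, the difference $p-\tilde p$ tends to $0$ at both endpoints of $\Gamma_t$, and
\[
 \int_{\Gamma_t\cap\{x\notin O_\eps\}}(\eps\,d\tilde p)^+\longrightarrow0\qquad(\eps=\pm).
\]
\end{lemma}

\begin{proof}
By convexity, $(d\tilde p)^+\le\frac12dB_t'$ and $(-d\tilde p)^+\le-\frac12dT_t'$. We have $B_t\to B$ and $T_t\to T$ on $(a,b)$, so their derivatives converge away from the respective corners. Hence $\int dB_t'\to0$ on each compact subinterval of $(a,b)$ containing no corner of $B$, and likewise for $T$.

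It remains to treat the two ends. We treat the left one; the other is the same. An area-preserving affine map that takes vertical lines to vertical lines changes $p$ and $\tilde p$ by the same affine substitution. So we may assume that $a=0$ and that $Q$ agrees with the sector $\Sigma=\{|y|<x\}$ for $x<2x_1$, where $x_1>0$. We show that the total variation of $\tilde p$ on $\Gamma_t\cap\{x\le x_1\}$ tends to $0$.

Put $\lambda=|t|^{3/2}$. The potential of $\lambda^{-1}Q$ is $u^\lambda=\lambda^{-2/3}u(\lambda\,\cdot)$. This rescaling turns the level $t$ into the level $-1$, and does not change the values of $p$ or $\tilde p$. The domains $\lambda^{-1}Q$ increase to $\Sigma$, which is a projective triangle. By (F3),
\[
 u^\lambda\to u^0=-c(x^2-y^2)^{1/3}\qquad\text{in }C^\infty_{\rm loc}(\Sigma).
\]
The limit is even in $y$. Therefore the rescaled functions $M$, $p$ and $\tilde p$ tend to $0$ in $C^\infty_{\rm loc}(\Sigma)$.

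Fix a large $A$. By convexity, the sets $\{u^\lambda\le-1,\ x\le A\}$ eventually lie in the compact symmetric set $\{u^0\le-\frac12,\ x\le A\}$, and so do their Steiner symmetrals. Thus the arcs $\Gamma_t\cap\{x\le A\lambda\}$, after rescaling, lie in a fixed compact subset of $\Sigma$. They are convex, so their lengths are bounded. It follows that $p-\tilde p\to0$ at the endpoint, and that the variation of $\tilde p$ on these arcs tends to $0$.

On $A\lambda\le x\le x_1$ the variation of $\tilde p$ is at most
\[
 \tfrac12\bigl(T_t'(A\lambda)-T_t'(x_1)\bigr)+\tfrac12\bigl(B_t'(x_1)-B_t'(A\lambda)\bigr).
\]
The limiting level curve is $y=\pm\sqrt{x^2-c^{-3}}$, so this bound tends to $A/\sqrt{A^2-c^{-3}}-1$. Now let $A\to\infty$.
\end{proof}

\begin{proposition}\label{vd}
Let $P$ be generic. Let $\sigma$ be the axis of $Q^\sharp$, oriented from left to right, with one interval replaced by a bridge over it. Suppose $z_0,\dots,z_k$ lie in this order on $\sigma$, and the numbers $f(z_i)$ are nonzero and alternate in sign. Write $\Dn$ for each positive one and $\Up$ for each negative one. The resulting string is a subsequence of the word of $(P,L)$.
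\end{proposition}

\begin{proof}
Take $t$ so close to $0$ that the bridge and all the $z_i$ lie in $\{h<t\}$. Let $R$ be the compact region between $\sigma$ and $\Gamma_t$. It is a topological disk with piecewise smooth boundary. Fix $i$, let $\eps$ be the sign of $f(z_i)$, and let $V=V_i$ be the component of $R\cap\{\eps f>0\}$ containing $z_i$. It is relatively open in $R$ and path connected.

\emph{Step 1: there is $\delta>0$, independent of $t$, with $\eps\int_{\sigma\cap V}dp\ge\delta$.}
The set $\sigma\cap V$ consists of intervals of the axis and of whole arcs of the bridge. On the former, $\eps\,dp=\eps m''dx$ is positive by Lemma~\ref{pde}. Each of the latter contributes a positive amount by property (2). Finally, $\sigma\cap V$ contains a fixed axis interval or a fixed bridge arc around $z_i$.

\emph{Step 2: the flux inequality}
\begin{equation}\label{flux}
 \eps\int_{\Gamma_t\cap V}dp\ \ge\ \eps\int_{\sigma\cap V}dp .
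\end{equation}
Since $s\ge0$ on $R$, identity \eqref{jac} gives $p_xf_s-p_sf_x\ge-c_t|f|$ on $R$, for some constant $c_t$. For $\tau>0$, choose a smooth function $\chi$ equal to $0$ on $(-\infty,\tau]$ and to $1$ on $[2\tau,\infty)$, with $0\le\chi'\le2/\tau$. The function $\psi=\chi(\eps f)\mathbf 1_V$ is smooth on $R$. The oriented boundary of $R$ consists of its part of $\sigma$ and of $\Gamma_t$ reversed. By Stokes' theorem,
\begin{align*}
 \eps\int_{\Gamma_t}\psi\,dp-\eps\int_{\sigma\cap R}\psi\,dp
 &=\int_V\chi'(\eps f)\,(p_xf_s-p_sf_x)\,dx\,ds\\
 &\ge-4c_t\operatorname{area}\bigl(R\cap\{0<|f|<2\tau\}\bigr).
\end{align*}
Letting $\tau\to0$ with $t$ fixed proves \eqref{flux}.

\emph{Step 3: $V$ reaches a corner of the right kind.}
The set $\Gamma_t\cap V$ is a finite union of arcs. Each of their endpoints is a zero of $f$, where $p=\tilde p$, or an endpoint of $\Gamma_t$. By Steps 1 and 2 and the first assertion of Lemma~\ref{conc},
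\[
 \eps\int_{\Gamma_t\cap V}d\tilde p\ge\delta-o(1)\qquad(t\uparrow0).
\]
By the second assertion of that lemma, for $t$ near $0$ the set $\Gamma_t\cap V_i$ contains a point $w_i$ whose abscissa is in $O_\eps$.

\emph{Step 4: the order.}
Fix one such $t$ for all $i$. Join $z_i$ to $w_i$ by a path in $V_i$. The paths with indices $i$ and $i+1$ are disjoint, since $f$ has opposite signs on them. Their endpoints therefore do not interlace on $\partial R$, which means that $w_i$ is to the left of $w_{i+1}$. These two points lie over disjoint intervals, one from $O_+$ and one from $O_-$. The corresponding corners give the required subsequence.
\end{proof}

\section{Counting the zeros}\label{sec:count}

A \emph{run} of $\Dn$ in a word is a maximal nonempty block of consecutive letters $\Dn$.

\begin{proposition}\label{count}
Suppose $L$ is not a mirror of $\Om$. Let $P_\nu\to\Om$ be generic polygons, each with $j$ vertices above $L$ and at most $r$ runs of $\Dn$ in its word. Then $\Om\cap\{\eta\ge0\}$ contains at most $j+r-2$ Pick zeros.
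\end{proposition}

\begin{proof}
After translating each $P_\nu$ slightly, we may assume that it has no Pick zero on $L$. This changes neither $j$ nor the word.

By Lemmas~\ref{infl} and~\ref{bridge}, $\im\phi$ does not vanish identically on the chord of $\Om$. In particular the Pick zeros of $\Om$ are isolated. Take any finite set of them in $\{\eta\ge0\}$, of total multiplicity $Z$. We must show that $Z\le j+r-2$.

Choose a compact interval $I$ of the chord that contains all the chosen zeros lying on $L$, and such that $\im\phi\ne0$ at both ends. Let $N$ be the number of zeros of $\im\phi$ on $I$, and $k$ the number of Pick zeros on $I$, both with multiplicity. Let $\hat I$ be the path obtained from $I$ by making a small detour below each Pick zero on it.

We claim that
\begin{equation}\label{index}
 \lfloor\arg\phi/\pi\rfloor\ \text{ increases by at most $N$ from the start of $\hat I$ to its end.}
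\end{equation}
On $I$ write $\phi=\Pi\phi_0$, where $\Pi$ is a real polynomial of degree $k$ and $\phi_0$ is analytic and nowhere zero. A detour runs counterclockwise around its zero. As it shrinks, its contribution to the change of $\arg\phi$ tends to $\pi$ times the multiplicity. So the change of $\arg\phi$ along $\hat I$ is $k\pi$ plus the change of $\arg\phi_0$ along $I$. The function $\im\phi_0$ has $N-k$ zeros, so $\lfloor\arg\phi_0/\pi\rfloor$ increases by at most $N-k$. Since $\arg\phi\equiv\arg\phi_0\pmod\pi$ at the ends, \eqref{index} follows.

Let $\gamma$ be the chord of $P_\nu$ with $I$ replaced by $\hat I$. The polar domains converge too. So by (F3) and Lemmas~\ref{infl} and~\ref{bridge}, the following hold for large $\nu$:
\begin{itemize}
\item $\phi_\nu$ has no zero on $\gamma$, is not real at the ends of $I$, and satisfies \eqref{index};
\item $P_\nu$ has at least $Z$ Pick zeros above $\gamma$;
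\item the polar of $P_\nu$ has an $N$-bridge over $x_\nu(I)$, where $x_\nu$ is the map of Lemma~\ref{infl} for $P_\nu$.
\end{itemize}
Fix such a $\nu$. From now on $f$ and $\sigma$ refer to this polygon and this bridge.

Let $\vartheta$ be the argument of $\phi_\nu$ along $\gamma$ given by Lemma~\ref{wind}. It runs from $0$ to $(2\mu-1)\pi$, and $Z\le j+\mu-2$. It remains to show that $\mu\le r$. We may assume $\mu\ge1$.

Regard $\vartheta$ as a continuous function on the chord, by interpolating linearly across $I$. Let $e$ be the value of $\lfloor\vartheta/\pi\rfloor$ at the left end of $I$. Number the arcs of the bridge $e,e+1,\dots,e+N$. On the axis $f$ has the sign of $\im\phi_\nu$, so $f$ has sign $(-1)^i$ on arc number $i$.

For $0\le i\le2\mu-2$, let $\xi_i$ be the first point at which $\vartheta=(i+\frac12)\pi$. These points increase with $i$. If $\xi_i\notin I$, put $z_i=(x_\nu(\xi_i),0)$. If $\xi_i\in I$, then $i\ge e$ because $\xi_i$ is the first such point, and $i\le e+N$ by \eqref{index}. In this case let $z_i$ be an interior point of arc number $i$.

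The points $z_i$ lie in order on $\sigma$, and $f(z_i)$ has sign $(-1)^i$. By Proposition~\ref{vd}, the word of $P_\nu$ has a subsequence $\Dn\Up\Dn\cdots\Up\Dn$ with $\mu$ letters $\Dn$. These letters lie in different runs, so $\mu\le r$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{B}]
A vertex of $P$ on $L$ corresponds to a vertical edge of $Q$. Tilting that edge moves the vertex to whichever side of $L$ we choose. A tie corresponds to corners of $T$ and $B$ with the same abscissa, and these can be separated in either order. So small horizontal displacements of the vertices of $Q$ give generic polygons $P_\nu\to P$ with the prescribed labels and word.

Let $j$ vertices be labelled $\Up$, and let the word have $r$ runs of $\Dn$. The word has $n-j-1$ letters $\Dn$, and hence $n-j-1-r$ adjacent pairs $\Dn\Dn$. By (F4) and Proposition~\ref{count}, the number of zeros strictly below $L$ is at least
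\[
 (n-3)-(j+r-2)=n-j-1-r .
\]
The other bound follows by exchanging the two sides.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{A}]
Let the given cap be the upper one. Suppose first that $L$ is not a mirror. Approximate $\Om$ by the convex hulls of the cap and finitely many points of $\Om$ below $L$. Each of these polygons has exactly $j$ vertices above $L$. Label its vertices on $L$ by $\Dn$, and make it generic as in the preceding proof. Its word has $j-1$ letters $\Up$, and hence at most $j$ runs of $\Dn$. Proposition~\ref{count} gives the bound $2j-2$.

Now suppose that $L$ is a mirror. Then $\Om$ is a polygon with $2j+e$ vertices, where $e\le2$ is the number of vertices on $L$. It has $2j+e-3$ Pick zeros. If the closed cap contains more than $2j-2$ of them, then $e=2$ and the opposite open cap contains none. By symmetry the given open cap contains none either. So all $2j-1$ zeros lie on $L$, which is the stated exception.
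\end{proof}

The exception occurs for a main diagonal of the regular $(2j+2)$-gon.

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Sharpness in Theorem~\ref{A}]
In the regular $(2j+1)$-gon, take a diagonal with $j$ vertices on one side and $j-1$ on the other. The center lies in the first open cap, and is a zero of multiplicity $2j-2$. Add $n-2j-1$ vertices very close to an edge of the polygon on the other side, keeping it convex. By (F3), the $2j-2$ zeros stay in the first open cap.
\end{proof}

\begin{proof}[Sharpness in Theorem~\ref{B}]
For every nonempty word we construct a generic polygon that has one zero below $L$ for each adjacent pair $\Dn\Dn$, and all its other zeros above $L$. Exchanging the sides then deals with the other bound. Note that $L$ is never a mirror of a generic polygon: the involution would preserve at most two edge lines, and any other edge line would meet $L$ at the same point as its image.

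Start with a regular $n$-gon centered at $0$ and rotated generically. Its polar is regular, so the corners of $T$ and $B$ alternate. Reflecting in $L$ if necessary, we obtain either alternating word of length $n-2$. A small upward translation keeps the word and puts all the zeros above $L$.

Every other word arises from an alternating one by repeatedly doubling a letter. To double a letter, cut off the corresponding vertex of $Q$ by a short edge of fixed direction and length $\lambda$. For small $\lambda$ the polygon is generic, and the old zeros persist on their sides of $L$.

After rescaling by $1/\lambda$ about that vertex, the new polar polygon converges to a truncated sector as $\lambda\to0$. This is a projective quadrilateral, so it has a Pick zero. By (F3), the new polar polygon has a zero that tends to the removed vertex. Meanwhile its function $m$ converges locally uniformly to the old one, which satisfies $B<m<T$. So the new zero lies above the graph of $m$ if the letter was $\Up$, and below it if the letter was $\Dn$. By (F2), doubling $\Up$ adds one zero above $L$, and doubling $\Dn$ adds one below $L$. By (F4) there are no further zeros.
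\end{proof}

\section{Disk bounds at multiple zeros}

\begin{proof}[Proof of Theorem~\ref{C}]
Put $n=k+3$.

\emph{Contact of potentials.}
Let $v_1,v_2$ be the potentials of two different normalized domains, and let $w=v_1-v_2$ on their intersection. The boundary values show that $w\not\equiv0$. Subtract the equations $\log\det D^2v_i+4\log(-v_i)=0$ and integrate the derivative along the segment from $v_2$ to $v_1$. This gives
\begin{equation}\label{lin}
 A^{ij}w_{ij}=cw,\qquad A\text{ positive definite},\quad A(0)=I,\quad c>0 .
\end{equation}
So the lowest Taylor term $H$ of $w$ at $0$ is a harmonic polynomial of some degree $d\ge3$.

Take for $v_2$ the potential $v_0=-\sqrt{1-|z|^2}$ of the unit disk. Then $v_1^2=1-|z|^2-2H+O(|z|^{d+1})$. By \eqref{cubic}, the Pick differential of $v_1$ vanishes to order exactly $d-3$. The hypothesis on $\Om$ is therefore equivalent to
\begin{equation}\label{jet}
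 v_\Om=v_0+O(|z|^n).
\end{equation}
By the formulas in (F2), $\Om^\circ$ is normalized. Since $\Phi$ only changes the sign of $C$, the domain $\Om^\circ$ satisfies the hypothesis as well.

\emph{The model.}
Let $S$ be a regular $n$-gon centered at $0$. By the scaling law, exactly one size gives $v_S(0)=-1$. For that size, symmetry and the equation show that $S$ is normalized. The lowest term of $v_S-v_0$ is harmonic and invariant under rotation by $2\pi/n$, so it has degree at least $n$. Thus $S$ satisfies \eqref{jet}.

The polar $S^\circ$ is also a normalized regular $n$-gon, so it is congruent to $S$. If $S$ has inradius $a$, then $S^\circ$ has inradius $\cos(\pi/n)/a$. Hence $a=a_k$, and the circumradius of $S$ is $1/a_k$.

\emph{Comparison.}
This step is the argument of \cite[Section 4]{W}. Suppose $\Om$ is not a rotation of $S$, and put $w=v_\Om-v_S$ on $\Om\cap S$. By \eqref{jet}, its lowest term is harmonic of degree at least $n$. So $w$ has at least $n$ negative sectors at $0$, separated by positive sectors.

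By \eqref{lin}, $w$ has no positive local maximum and no negative local minimum. Hence the closure of each component of $\{w\ne0\}$ contains a point of $\partial(\Om\cap S)$ at which $w\neq0$. For a negative component, this point lies in $\partial S\cap\Om$.

Two negative sectors cannot belong to the same component. Otherwise a simple closed curve through $0$ in $\{w<0\}\cup\{0\}$ would enclose the initial part of a positive sector, whose component could then not reach the boundary. So there are at least $n$ negative components.

If $E$ is a closed side of $S$, then $E\cap\Om$ is connected and $w<0$ on it. Each of its points has a neighborhood whose intersection with $\Om\cap S$ is convex and lies in $\{w<0\}$. So $E\cap\Om$ meets the closure of at most one negative component. It follows that all $n$ sides of $S$ meet $\Om$.

The same holds for every rotation of $S$. Since $\Om$ is open, its support function exceeds $a_k$ in every direction, and so $\{|z|\le a_k\}\subset\Om$. The polar $\Om^\circ$ is not a rotation of $S$ either, so $\{|z|\le a_k\}\subset\Om^\circ$. This is equivalent to $\overline\Om\subset\{|z|<1/a_k\}$.
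\end{proof}

\end{document}
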